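# On the Completeness of Geodesics in Topology Changing Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Geroch, a change of spatial topology inside a compact region of spacetime creates closed timelike curves. We prove that it need not create singularities. There are geodesically complete, time-oriented 4-dimensional spacetimes, static outside a compact set, in which a closed universe changes its topology, splits in two, or appears from nothing. We also construct, for every $n\ge5$, a geodesically complete Lorentzian metric on $\mathbb R^n$ which has closed timelike curves and is the Minkowski metric outside a ball.

## 1. Introduction

Any two closed 3-manifolds are the initial and final spacelike boundaries of a compact Lorentzian 4-manifold (see [Re, Ge]). Geroch [Ge] proved that, if they are not diffeomorphic, a time-oriented interpolation must contain closed timelike curves. Under an energy condition and a genericity assumption, Tipler [Ti] showed that such compact interpolations do not exist, and that the formation of closed timelike curves in an asymptotically flat spacetime is accompanied by incomplete geodesics; see also [Bo, Ha, Mi2]. Nardmann [Na] recovered the energy conditions by dropping the requirement that the boundary be spacelike.

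These results leave open a purely geometric question. *With no hypothesis on the curvature, can the topology of space change, or a time machine form, within a compact region of a spacetime all of whose geodesics are complete?*

The difficulty lies at the Cauchy horizon. Some light rays approach it while remaining in a compact set (see Krasnikov [Kr]), and in the spacetimes of Misner and Taub–NUT they exhaust their affine parameter in doing so [HE, §5.8]. The conformal rescalings which complete the light rays of strongly causal spacetimes [Cl] cannot help, since a conformal factor is bounded on a compact set. Completeness of the *generators* of the horizon was studied by Hawking [Ha] and Minguzzi [Mi1], but it does not imply completeness of the nearby geodesics (Remark 5.1). We know of no earlier example of a geodesically complete spacetime with a nonempty compactly generated Cauchy horizon.

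We answer the question affirmatively. Chruściel and Isenberg [CI] showed that the generators of a Cauchy horizon can have very general dynamics, and we choose them to form a *horocycle flow*. This flow is not geodesic for any Riemannian metric (Sullivan [Su]), owing to a commutation relation $[Y,K]=K$. We use the same relation to slow down the rays approaching the horizon. The Casimir function of $\mathrm{sl}(2,\mathbb R)$ then lets us attach the horizon to a stationary region, from which fast geodesics can exit only once.

We obtain complete cobordisms between any two finite unions of members of an infinite family of 3-manifolds (Theorem 3.4 and Corollary 3.5). A variant gives complete, compactly supported time machines in Minkowski space of dimension at least five (Theorem 4.2). Completeness always refers to timelike, lightlike and spacelike geodesics together.

## 2. The Hamiltonian setup

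All objects are smooth, and Lorentzian metrics have signature $(-,+,\dots,+)$. We describe a metric $g$ by the dual quadratic form $g^{-1}$. The momentum $p=g(\dot\gamma,\cdot)$ of a geodesic follows the Hamiltonian flow of $H=\frac12g^{-1}$, and $h=g^{-1}(p,p)$ is constant. The letter $C$ denotes positive constants, which may depend on the geodesic but not on its parameter $t$.

Fix an auxiliary norm $|\cdot|$. We will use two elementary facts.

**(F1)** If a geodesic on $[0,t_*[$, with $t_*<\infty$, stays in a compact set and does not extend to $t_*$, then $|p|\to\infty$. Moreover $\int|p|\,dt=\infty$, because $\big|\frac d{dt}\log|p|\big|\le C|p|$.

**(F2)** If a vector field $U$ is timelike on a compact set, then $|p|\le C(1+|p(U)|)$ while the geodesic is in that set.

If $U$ is also Killing, $p(U)$ is constant and (F2) bounds the momentum. This is the usual completeness argument for stationary metrics (see [RS]).

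**Definition 2.1.** A *Lorentz cobordism* from $S_0$ to $S_1$ is a compact, connected, time-oriented Lorentzian manifold with spacelike boundary $S_0\sqcup S_1$, such that the future points inward along $S_0$ and outward along $S_1$. Either $S_i$ may be empty or disconnected. We call the cobordism *complete* if its metric is a product $-d\tau^2+g_i$ near $S_i$, and the spacetime obtained by attaching the product half-cylinders over $S_0$ and $S_1$ is geodesically complete.

**Definition 2.2.** A *horocyclic frame* on a closed 3-manifold $N$ is a global frame $(K,Y,Z)$ such that
$$[Y,K]=K,\qquad[Y,Z]=-Z,\qquad[K,Z]=Y.$$
We set $T=K-Z$. The frame $(-K,Y,-Z)$ is also horocyclic, and it replaces $T$ by $-T$.

**Example 2.3.** Let $\Sigma$ be a closed oriented hyperbolic surface of genus $k$. Its unit tangent bundle $\Gamma\backslash\mathrm{PSL}(2,\mathbb R)$ has the horocyclic frame given by the left invariant fields
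$$K=\tfrac1{\sqrt2}\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad Y=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Z=\tfrac1{\sqrt2}\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
The flow of $T$ rotates the fibers. For a positive divisor $e$ of $2k-2$, let $N_{k,e}$ be the principal circle bundle over $\Sigma$ with Euler number $\pm e$; the sign depends only on the orientation of $\Sigma$. It covers the unit tangent bundle fiberwise. Hence it has a horocyclic frame for which $T$ generates the circle action, up to a constant factor.

Given a horocyclic frame, write a covector on $\mathbb R\times N$ as $p=(\eta,\xi)$, where $x$ is the coordinate on $\mathbb R$ and
$$\eta=p(\partial_x),\qquad\xi=(E,P,R)=\big(p(K),p(Y),p(Z)\big).$$
For a Hamiltonian depending only on $(x,\eta,\xi)$ we have $\dot x=H_\eta$, $\dot\eta=-H_x$ and
$$\dot E=H_PE-H_RP,\qquad\dot P=H_RR-H_EE,\qquad\dot R=H_EP-H_PR.\tag{2.1}$$
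Therefore the *Casimir function*
$$\mathcal C=P^2+2ER$$
is constant along geodesics. With $J=p(T)=E-R$ we have
$$|\xi|^2=E^2+P^2+R^2=J^2+\mathcal C.\tag{2.2}$$

Where $a(x)=g^{-1}(dx,dx)$ is not zero, a metric of this kind can be written uniquely as
$$g^{-1}=\frac{\big(a\eta+\ell_x(\xi)\big)^2}{a}+q_x(\xi),$$
with $\ell_x$ linear and $q_x$ quadratic. It is Lorentzian if $a<0$ and $q_x$ is positive definite, or if $a>0$ and $q_x$ has signature $(-,+,+)$. Its geodesics satisfy
$$\dot x^2=a\,\big(h-q_x(\xi)\big).\tag{2.3}$$

## 3. Change of topology in a complete spacetime

We first study a neighborhood of the horizon. For $|x|\le1$ set
$$g^{-1}=a\eta^2+2\eta F+\mathcal C+R^2,\qquad a=\tfrac14x^5,\quad F=E-x^2R.\tag{3.1}$$
At $x=0$ this is $2E(\eta+R)+P^2+R^2$. For $x\ne0$,
$$q_x=\mathcal C+R^2-\frac{F^2}a=P^2+2FR+(1+2x^2)R^2-\frac{F^2}a.\tag{3.2}$$
For $-1\le x<0$ we have $q_x\ge P^2+2FR+R^2+4F^2$, so $q_x$ is uniformly positive definite. For $x>0$ it has signature $(-,+,+)$. Thus (3.1) is Lorentzian.

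By (2.1), the geodesic equations are
$$\begin{gathered}\dot x=a\eta+F,\qquad\dot\eta=-\tfrac12a'\eta^2+2x\eta R,\\ \dot E=(x^2\eta-R)P,\qquad\dot P=R^2-D,\qquad\dot R=\eta P,\end{gathered}\tag{3.3}$$
where $D=\eta(E+x^2R)$. Since $xa'=5a$, they give
$$\frac d{dt}(x\eta)=D-\tfrac32a\eta^2.\tag{3.4}$$
In terms of the constant $c=h-\mathcal C$ we also have
$$a\eta^2+2\eta F=\eta(\dot x+F)=c-R^2,\qquad\dot x^2-F^2=a(c-R^2).\tag{3.5}$$

Put $\kappa=(1+|c|+|\mathcal C|)^{1/2}$ and $m=(E^2+x^2P^2+x^4R^2)^{1/2}$. Direct expansion gives
$$m^2=F^2+\mathcal Cx^2,\qquad(E+x^2R)^2=F^2+2x^2(\mathcal C-P^2).\tag{3.6}$$
As $x^4R^2\le m^2$, it follows that
$$|\dot x^2-F^2|\le\tfrac14|x|\,(F^2+\kappa^2x^2).\tag{3.7}$$

Call an instant *fast* if $|F|>\kappa|x|$. At a fast instant,
$$|\dot x^2-F^2|\le\tfrac12|x|F^2,\qquad\tfrac12|F|\le|\dot x|\le\sqrt2\,|F|,\qquad m\le\sqrt2\,|F|.\tag{3.8}$$
A fast instant is *direct* if $\dot xF>0$ and *retrograde* if $\dot xF<0$. Since $\dot x=F$ at $x=0$, retrograde instants have $x\ne0$.

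The next two lemmas contain the main estimates. Set $\Lambda=4\exp(6)$.

**Lemma 3.1.** *Consider a geodesic of (3.1) on an interval where $|x|\le1$. Suppose that $|F|>\Lambda\kappa|x|$ at some retrograde instant. Then every instant is retrograde, so that $x$ and $\dot x$ never vanish. Moreover, the momentum is bounded on every bounded subinterval.*

*Proof.* Let $I=\frac14x^3(x\eta+P)$. From (3.3), (3.4) and the identity $2\eta\dot x=a\eta^2+c-R^2$ we obtain
$$4\dot I=x^3\big(\tfrac32c-\tfrac12R^2\big)+3x^2\dot xP.$$
At a retrograde instant put $j=|F|/|x|$. By (3.8),
$$|\dot I|\le3F^2/|x|\le6j|\dot x|.$$
On the other hand, $I=(\dot x-F)/x+\frac14x^3P$ and $|\dot x-F|=|\dot x|+|F|$. Hence $j\le|I|\le4j$, and
$$\Big|\frac d{dt}\log|I|\Big|\le6|\dot x|.$$
On an interval of retrograde instants, $x$ is monotone and has constant sign. On such an interval $j$ therefore varies by a factor of at most $\Lambda$.

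Take the maximal such interval containing the given instant. There $\inf j>\kappa$ and $\sup j<\infty$. In particular $|\dot x|\le C|x|$, so $x$ stays away from zero for bounded times. An endpoint lying in the domain would thus be retrograde too. Since being retrograde is an open condition, the interval is the whole domain.

Finally, $m\le C|x|$ and $\eta=(\dot x-F)/a$ bound the momentum for bounded times. $\square$

**Lemma 3.2.** *Every geodesic of (3.1) defined on $[0,t_*[$, with $t_*<\infty$ and $|x|\le1$, has bounded momentum.*

*Proof.* By (3.3), $\eta$ vanishes either identically or nowhere. In the first case $R$ is constant, and $P$ and $E$ are polynomials in $t$. So assume $\eta\ne0$, and write $s=\operatorname{sign}\eta$ and $u=1/|\eta|$.

By Lemma 3.1 we may assume that each instant either is direct or satisfies $|F|\le\Lambda\kappa|x|$. In the second case (3.7) gives $|\dot x|\le C|x|$, and so $|a\eta|=|\dot x-F|\le C|x|$. In the first case (3.8) gives $|a\eta|\le\frac12|x||F|$. If, in addition, $s\dot x>0$, then $s\dot x\le s(\dot x+F)\le|c|u$ by (3.5). Thus at all instants
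$$|x^4\eta|\le C(1+|F|),\qquad s\dot x\le C(1+u),\qquad|F|\le2|\dot x|+\kappa.\tag{3.9}$$

*Step 1: $x$ has bounded variation.* Since $x$ is bounded, (3.9) gives
$$\int_0^t|\dot x|\le C+C\int_0^tu.$$
By (3.5),
$$R^2\le|c|+|\eta|\,(|\dot x|+|F|).\tag{3.10}$$
Consequently $|\dot u|\le\frac12|a'|+2|R|u\le C(1+u+|\dot x|)$, and hence $u(t)\le C+C\int_0^tu$. By Gronwall's inequality $u$ is bounded, so $|\dot x|$ is integrable. It follows that $\mu=1+m$ is integrable, and that
$$|\dot x|+|F|+|x^4\eta|\le C\mu.$$

*Step 2: $|xR|\le C\mu$.* Let $y=|x\eta|$, a locally Lipschitz function. Then $|a|\eta^2\le C\mu y$. By (3.6) and (3.5),
$$|D|\le|\eta F|+Cy\le\tfrac12R^2+C\mu(1+y).$$
Put $S(t)=\frac12\int_0^tR^2$. Equations (3.3) and (3.4) now give, almost everywhere,
$$\dot y\le\dot S+C\mu(1+y),\qquad\dot P\ge\dot S-C\mu(1+y).$$
The first inequality implies $y\le C(1+S)$. Since $S$ is nondecreasing, the second implies, for $t\ge t_1$,
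$$P(t)\ge P(t_1)+S(t)-S(t_1)-C\big(1+S(t)\big)\int_{t_1}^{t_*}\mu.$$
Choosing $t_1$ close to $t_*$, we get $P\ge\frac12S-C$. Therefore $y\le C(1+|P|)$, and
$$x^2|\eta|\le C(1+|xP|)\le C\mu.$$
Multiplying (3.10) by $x^2$ yields $x^2R^2\le C\mu^2$.

*Step 3.* By (3.3) we now have $|\dot\eta/\eta|\le C\mu$, so $\eta$ is bounded. Then $R^2\le C\mu$ by (3.10), and $|D|\le C\mu$. Hence $P$ is bounded. The equations for $\dot R$ and $\dot E$ bound $R$ and then $E$. $\square$

We now extend (3.1) to a static cylinder on one side and to a stationary collar on the other.

**Proposition 3.3.** *Let $N$ have a horocyclic frame. There is a time-oriented Lorentzian metric on $]-\infty,4[\,\times N$ with the following properties.*

(a) *For $x\le-2$ it is a product $-dx^2+g_N$, and $-\partial_x$ is future-pointing.*

(b) *For $x\ge2$ the field $T$ is Killing, timelike and future-pointing.*

(c) *For each $h$ there is $r$ such that a geodesic with $g(\dot\gamma,\dot\gamma)=h$, which enters $\{x<3\}$ from $\{x=3\}$ with $|p|>r$, never returns to $\{x=3\}$.*

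(d) *Every geodesic $[0,t_*[\,\to\{x\le3\}$ with $t_*<\infty$ extends beyond $t_*$.*

*Proof.* Let $\mathcal Q$ be the set of quadratic forms $q(\xi)$ such that:

- $q$ is positive definite on the plane $\{J=0\}$;
- $q<\mathcal C$ on $\{\mathcal C\le0\}\setminus\{0\}$.

This set is open and convex, and its elements have signature $(-,+,+)$.

If $\mathcal C\le0$ then $ER\le0$, so $F^2\ge E^2+x^4R^2$. Hence the form (3.2) satisfies the second condition for $0<x\le1$, and it belongs to $\mathcal Q$ for $x$ near 1. Put $f(x)=(2x-5)/8$. The form $\mathcal C+f(x)J^2$ belongs to $\mathcal Q$ for $1\le x\le2$. It has signature $(-,+,+)$ for all $x<4$, because
$$\mathcal C=P^2+\tfrac12(E+R)^2-\tfrac12J^2.$$

Use (3.1) for $|x|\le1$. On short intervals just outside $[-1,1]$, interpolate the data $(a,\ell,q)$ convexly to those of
$$g^{-1}=-\eta^2+|\xi|^2\quad\text{on the left},\qquad g^{-1}=\eta^2+\mathcal C+f(x)J^2\quad\text{on the right}.$$
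The resulting metric is Lorentzian. The form $q_x$ is uniformly positive definite for $x<0$, and $q_x<\mathcal C$ on $\{\mathcal C\le0\}\setminus\{0\}$ for $0<x\le2$.

*Proof of (a) and (b).* A vector is timelike when $g^{-1}$ is positive definite on its annihilator. So $T$ is timelike for $x\ge1$, and $K-x^2Z$ is timelike for $0<x\le1$. The gradient $\nabla x$ equals $K$ at $x=0$, is timelike for $x<0$, and equals $-\partial_x$ for $x\le-2$. These three fields fit together into a continuous, nowhere vanishing causal field, which defines the time orientation. For $x\ge2$, (2.1) shows that $J$ is conserved, so $T$ is Killing.

*Proof of (c).* At $x=3$ we have
$$h=\eta^2+\mathcal C+\tfrac18J^2=\eta^2+|\xi|^2-\tfrac78J^2.$$
For fixed $h$ and large $|p|$, therefore, $|J|$ is large and $\mathcal C$ is large and negative. A returning geodesic would have $\dot x=0$ at the minimum of $x$. We exclude each possible position of this minimum, using (2.3).

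- If it lies in $[2,3[$, then $J$ is conserved along the segment, and $\dot x^2\ge(f(3)-f(x))J^2>0$.
- If it lies in $]0,2]$, then $h=q_x(\xi)<\mathcal C$.
- If it is $0$, then $E=0$ and $\mathcal C\ge0$.
- If it is negative, then $h=q_x(\xi)\ge\delta|\xi|^2\ge\delta|\mathcal C|$, with $\delta>0$ depending only on the metric.

The last three cases are impossible when $-\mathcal C$ is large enough.

*Proof of (d).* Suppose the geodesic does not extend. By (a), it cannot have $x\le-2$ and $\dot x\le0$ simultaneously. So it stays in a compact set, and $|p|\to\infty$ by (F1). From now on we consider only instants near $t_*$.

When $|x|\ge1$, (2.3) gives $|\eta|\le C(1+|\xi|)$. Thus $|\xi|$ is large and comparable with $|p|$, and $\mathcal C/|\xi|^2$ is small. The properties of $q_x$, together with compactness and (2.3), then give
$$|\dot x|\ge|p|/C>0\qquad\text{whenever }x\le-1\text{ or }1\le x\le2.\tag{3.11}$$
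In these ranges $\big|\frac d{dt}\log|\xi|\big|\le C|\dot x|$. For $x\ge2$, $|\xi|$ is constant by (2.2).

If the geodesic eventually stayed in $\{x\le-1\}$, then $x$ would be monotone. If it eventually stayed in $\{x\ge1\}$, it would lie in $\{x<2\}$ during at most two intervals, with $x$ monotone on each. In both cases the momentum would be bounded. Hence the geodesic visits $\{|x|<1\}$ at instants arbitrarily close to $t_*$. By (3.11), it cannot reach $\{x\le-1\}$ between two such visits.

Suppose that it makes excursions into $\{x\ge1\}$ arbitrarily close to $t_*$. Take a late excursion $[t_1,t_2]$ other than the first. Along it $J^2=|\xi|^2-\mathcal C$ is large, so $J$ has constant sign. At $t_1$ and $t_2$ we have $x=1$, $F=J$ and $|F|>\Lambda\kappa$, while $\dot x$ has opposite signs. One of these two instants is therefore retrograde.

Apply Lemma 3.1 backward from $t_1$ or forward from $t_2$, accordingly. It shows that $0<x<1$ at all earlier instants, or at all later ones. This contradicts the existence of both earlier and later excursions.

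Thus $|x|<1$ for all $t$ near $t_*$, and Lemma 3.2 contradicts $|p|\to\infty$. $\square$

The main theorem follows by attaching these ends to a manifold with a circle action.

**Theorem 3.4.** *Let $X$ be a compact connected 4-manifold with a circle action without fixed points. Suppose that each boundary component has a horocyclic frame for which $T$ is a constant multiple of the generator of the action. Then, for every partition $\partial X=S_0\sqcup S_1$ into unions of components, $X$ admits a metric making it a complete Lorentz cobordism from $S_0$ to $S_1$.*

*Proof.* Let $U$ generate the action. Changing the signs of $K$ and $Z$ where necessary, we may assume that $T$ is a positive multiple of $U$ on $S_1$ and a negative multiple on $S_0$.

Identify an equivariant collar of each boundary component $N$ with $[3,4[\,\times N$. Attach $]-\infty,3]\times N$, and give the resulting end the metric of Proposition 3.3. Call the enlarged manifold $M$.

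The involution
$$g\longmapsto g-\frac{2\,g(U,\cdot)\otimes g(U,\cdot)}{g(U,U)}$$
exchanges invariant Riemannian metrics with invariant Lorentzian metrics for which $U$ is timelike. Invariant Riemannian metrics can be patched by an invariant partition of unity. After shrinking the collars, we thus extend the metric to $M$ so that $U$ is a timelike Killing field on $X$.

Orient time by $U$. By (a) and (b), the ends at $S_0$ are past half-cylinders and those at $S_1$ are future half-cylinders. Removing their portions $\{x<-2\}$ leaves a Lorentz cobordism diffeomorphic to $X$.

Suppose that a geodesic of $M$ on $[0,t_*[$, with $t_*<\infty$, does not extend. By (a) it stays in a compact set, so $|p|\to\infty$. By (F2) it cannot eventually stay in $X$, and by (d) it cannot eventually stay in an end. It must therefore leave $X$ and return at instants arbitrarily close to $t_*$. This contradicts (c). $\square$

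**Corollary 3.5.** *Let $S_0$ and $S_1$ be any finite disjoint unions of manifolds $N_{k,e}$, not both empty. Then there is a complete Lorentz cobordism from $S_0$ to $S_1$. It can be chosen orientable if the numbers $e_i$ of all the components satisfy $\sum\pm e_i=0$ for some choice of signs.*

*Proof.* For a component $N$, let $\iota$ be the rotation by $\pi$ in the fibers. The quotient of $N\times[-1,1]$ by $(z,s)\sim(\iota z,-s)$ is a compact manifold with boundary $N$. It carries a circle action without fixed points, which is free near the boundary. Connect these manifolds by removing neighborhoods $S^1\times D^3$ of free interior orbits and gluing equivariantly. Theorem 3.4 applies to the result.

For the last assertion, let $B$ be a connected sum of handlebodies whose boundaries are the base surfaces. In the exact sequence
$$H^2(B)\longrightarrow H^2(\partial B)\longrightarrow H^3(B,\partial B)\cong\mathbb Z$$
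the second map is the sum over the components. So there is a principal circle bundle over $B$ with boundary Euler numbers $\pm e_i$. Take $X$ to be its total space. $\square$

In particular, for all $k,k',k''\ge2$, each of the transitions
$$N_{k,1}\longrightarrow N_{k',1},\qquad N_{k,2}\longrightarrow N_{k',1}\sqcup N_{k'',1},\qquad\emptyset\longrightarrow N_{k,1}$$
takes place in a geodesically complete spacetime, which is orientable in the first two cases. The first Betti number of $N_{k,1}$ is $2k$, so the first transition changes the topology of a connected universe whenever $k\ne k'$.

## 4. Time machines in Minkowski space

To confine a time machine to a ball, we add transverse variables $w\in\mathbb R^{n-4}$ with momenta $\zeta$. Let $N$ have a horocyclic frame. On $\mathbb R\times N\times\mathbb R^{n-4}$ consider the Lorentzian metric
$$g^{-1}=\big(a(x)-|w|^2\big)\eta^2+2\eta E+Q+|\zeta|^2,\tag{4.1}$$
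where now
$$a(x)=\varepsilon(1-x^2)^5,\qquad\varepsilon=10^{-3},\qquad Q=P^2+R^2.$$
Its geodesic equations are
$$\begin{gathered}\dot x=(a-|w|^2)\eta+E,\qquad\dot\eta=-\tfrac12a'\eta^2,\qquad\dot w=\zeta,\qquad\dot\zeta=\eta^2w,\\ \dot E=P(E-R),\qquad\dot P=R^2-\eta E,\qquad\dot R=P(\eta-R).\end{gathered}\tag{4.2}$$

**Lemma 4.1.** *Every geodesic of (4.1) on $[0,t_*[$, with $t_*<\infty$, $|x|\le\frac54$ and $w$ bounded, has bounded momentum.*

*Proof.* Either $\eta\equiv0$, or $1/\eta$ is Lipschitz with constant at most 1.

Suppose first that $\eta$ is bounded. Then so is $\zeta$. If $\eta\equiv0$, conservation of $h$ bounds $Q$. Otherwise $2\eta\dot x=-Q+O(1)$, which shows that $Q$ is integrable. In both cases $P$ is integrable, so (4.2) bounds $R$ and then $E$. Conservation of $h$ then bounds $P$.

It remains to exclude $|\eta|\to\infty$. The equations are preserved when $x,\eta,E,R$ all change sign, so we may assume $\omega=-\eta>0$. Put $\lambda=\dot\omega/\omega=\frac12a'\omega$. Then
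$$\omega\ge(t_*-t)^{-1},\qquad|\lambda|\le\omega.$$

*Step 1: the transverse variables.* Let $\sigma=|\zeta|^2+\omega^2|w|^2$, which is the derivative of $w\cdot\zeta$. If $w\cdot\zeta$ were ever positive, $|w|$ would afterwards be bounded below. The second derivative of $|w|^2$ would then be at least a positive multiple of $(t_*-t)^{-2}$, making $w$ unbounded.

Hence $\nu=-\omega\,w\cdot\zeta$ lies in $[0,\sigma/2]$. Since $\dot\nu=\lambda\nu-\omega\sigma\le-\frac12\omega\sigma$, the function $\omega\sigma$ is integrable. Also
$$\dot\sigma=4\omega^2\,w\cdot\zeta+2\lambda\omega^2|w|^2\le2\omega\sigma,$$
so $\sigma$ is bounded. With $B=a\omega^2$, conservation of $h$ now gives
$$2\omega\dot x=Q-B+O(1),\qquad2\dot P=B+Q+2R^2+O(1).\tag{4.3}$$

*Step 2: eventually $x<-1$.* Set
$$\phi(x)=x^3-x+\tfrac13(x^2-1)^2,\qquad G=8P-\phi(x)\omega.$$
One checks that $\phi'\le5$ for $|x|\le\frac54$, and that
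$$(8+\phi')a-\phi a'=(7+2x)(1-x^2)a.$$
By (4.3),
$$2\dot G=\varepsilon(7+2x)(1-x^2)^6\omega^2+(8-\phi')Q+16R^2+O(1)\ge\lambda^2-C.$$
Since $\omega\to\infty$ in finite time, $\lambda^2$ is not integrable. Thus $G\to+\infty$.

For $-1\le x\le0$ we have $\phi\ge\frac13(1-x^2)$, and therefore
$$P\ge\tfrac18G+\tfrac1{24}(1-x^2)\omega,\qquad B\le\varepsilon(1-x^2)^2\omega^2.$$
As $\varepsilon<24^{-2}$, (4.3) gives $\dot x>0$ and $\lambda\le C\dot x$ in this range, for $t$ near $t_*$. For $x\ge0$ we have $\lambda\le0$.

If $x\ge-1$ at a sufficiently late instant, the geodesic thereafter traverses $[-1,0]$ at most once and never returns below $-1$. The positive part of $\lambda$ is then integrable, which is a contradiction.

*Step 3.* We now have $x<-1$, $B<0$ and $\lambda>0$ near $t_*$. By (4.3), $2\dot x\ge|a|\omega-C$. So $x$ converges and $|a|\omega$ is integrable. Since $\omega$ is not integrable, $x\to-1$.

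Put $y=(x^2-1)\omega>0$. Then
$$\dot y=|x|\,(4|B|-Q)+O(1),\qquad\lambda y=5|x||B|,\qquad|B|=o(y^2).$$
Let $\delta=\frac1{100}$. At late instants where $P+\delta y\le0$ we have $Q\ge\delta^2y^2$, and hence
$$\frac d{dt}(P+\delta y)\ge\big(\tfrac12-\delta|x|\big)Q-\tfrac12|B|-C\ge-C.$$
Thus $P+\delta y$ is bounded below. For a suitable constant $C_1$, the function $\Phi=y+\frac23P+C_1$ therefore satisfies $\Phi\ge(1-\delta)y$. By (4.3) and $|x|>1$,
$$\dot\Phi\le\big(4|x|-\tfrac13\big)|B|+C=\big(\tfrac{11}{15}+o(1)\big)\lambda y+C\le\tfrac34\lambda\Phi+C$$
near $t_*$. It follows that $y\le C\omega^{3/4}$. But then $\lambda=5\varepsilon|x|\,y^4/\omega^3$ is bounded, contradicting $\omega\to\infty$. $\square$

**Theorem 4.2.** *For every $n\ge5$ there is a geodesically complete Lorentzian metric on $\mathbb R^n$ which has closed timelike curves and coincides with the Minkowski metric outside a prescribed open ball.*

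*Proof.* Let $N$ be the Brieskorn homology sphere $\Sigma(2,5,7)$. By [Mil], it is a quotient of the universal cover of $\mathrm{SL}(2,\mathbb R)$ by a discrete subgroup, so it has a horocyclic frame. It bounds a Mazur manifold [AK], whose double is $S^4$ [Ma], so it embeds smoothly in $\mathbb R^4$. Hence $N\times\mathbb R^{n-4}$ is diffeomorphic to an open subset of $\mathbb R^{n-1}$. Let $x$ be the time coordinate of Minkowski space.

For (4.1), $dx$ is timelike outside the interior of
$$V=\{|x|\le\tfrac54,\ |w|\le1\}.$$
Metrics for which $dx$ is timelike can be patched by convex interpolation of lapse, shift and spatial metric. We obtain a Lorentzian metric on $\mathbb R^n$ such that:

- it equals (4.1) on $\{|x|\le2,\ |w|\le8\}$;
- it is the Minkowski metric outside a compact set;
- $dx$ is timelike outside the interior of $V$.

The field $K$ is timelike on the compact submanifold $\{x=0,\ w=0\}$. This submanifold is therefore Lorentzian, and it contains a closed timelike curve [HE, Proposition 6.4.2].

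Suppose that a geodesic on $[0,t_*[$, with $t_*<\infty$, does not extend. It stays in a compact set, since a straight line leaving a large ball never returns. By (F1) and (F2), we have $0<|p|\le C|\dot x|$ outside the interior of $V$, for $t$ near $t_*$. If the geodesic eventually stayed there, $|p|$ would be integrable, contradicting (F1).

Hence each late excursion from $V$ returns to $V$. Since $x$ is monotone along the excursion, $|x|\le\frac54$ throughout. Where $1\le|w|\le8$ we have
$$\dot x^2=E^2+(|w|^2-a)\big(Q+|\zeta|^2-h\big),$$
so $|\dot w|\le2|\dot x|+\sqrt{|h|}$. A sufficiently late excursion therefore has $|w|<7$. Thus the geodesic eventually satisfies the hypotheses of Lemma 4.1, which is a contradiction.

A translation and a homothety place the modified region in the prescribed ball. $\square$

## 5. Final remarks

**Remark 5.1.** Degeneracy of the horizon does not by itself give completeness. Consider $g^{-1}=a(x)\eta^2+2\eta E+P^2+R^2$ with a commuting frame on the 3-torus, where $a(0)=0$ and $a<0$ for $x<0$. Then $E$, $P$ and $R$ are constant. The light rays with $P=R=0$, $E<0$ and $\eta=-2E/a$ have $\dot x=-E$. They are incomplete whatever the order of vanishing of $a$, although the generators of $\{x=0\}$ are complete as soon as $a'(0)=0$.

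**Remark 5.2.** Our horizons still imprison geodesics, as [Kr] leads one to expect. Along the geodesics of Lemma 3.1 that move towards the horizon, $|\dot x|$ is comparable with $|x|$ and $|\eta|$ is comparable with $x^{-4}$. Their momentum becomes unbounded, but only in infinite affine time. No energy condition is imposed on our metrics, so there is no conflict with [Ti, Ha, Mi2].

**Remark 5.3.** Products with closed Riemannian manifolds give complete topology changing cobordisms in every dimension $n\ge4$. We do not claim that *every* pair of closed 3-manifolds is joined by a complete cobordism: our construction needs a horocyclic frame on each boundary component. We also leave open whether Theorem 4.2 holds for $n=4$, where a closed 3-manifold no longer fits in a spatial slice.
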